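\documentclass[amsmath,amssymb,a4paper]{revtex4}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newenvironment{proof}
{\par\noindent {\bf Proof.}}
{\par\strut\hfill$\square$\par\vskip 0.5cm}

\newcommand{\Prob}{\mbox{\rm Prob}}

\begin{document}

\title{Complete positivity of transition records and a converse of the fluctuation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fluctuation theorem says that the distribution of the entropy production $W$ of a Markov chain,
multiplied by $e^{-W/2}$, is an even function.
We show that after an even number of steps this function is a sum of autocorrelations
of non-negative functions, and that there is no further constraint.
After an odd number of steps evenness is the only constraint.
This determines all joint distributions of entropy production and currents which finite Markov chains can produce.
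The positivity also holds in continuous time.
Two applications are given.
The optimal lower bound on the probability of negative entropy production is calculated,
and a sharper uncertainty relation is derived.
In both cases the exponent is half of the best one which the fluctuation theorem can yield.
\end{abstract}

\maketitle

\paragraph*{Introduction}

The fluctuation theorem relates the probabilities of opposite values of the entropy production.
It originated in deterministic dynamics \cite{ECM93,ES94,GC95} and was extended to stochastic dynamics in \cite{LS99,MC99}
(see \cite{CJPS26} for a recent account).
Naudts and Van der Straeten \cite{NV06} discussed it in terms of transition records,
for any finite Markov chain, any initial distribution and any number of steps $n$.
The present paper strengthens their Theorem 2 as far as is possible in that generality.
It gives a necessary and sufficient condition for a distribution to be that of the
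entropy production, alone or jointly with currents. The condition depends on the parity of $n$.

The method is to cut a path at its middle state.
The two halves are then independent, and time reversal interchanges them.
For reversible processes this is the familiar mechanism of reflection positivity \cite{OS73,KA78,JNO16}.
Here it is used without detailed balance and without stationarity.
The factor $e^{-W/2}$ restores the symmetry between the halves, in line with the
symmetry of the tilted generator found in \cite{LS99}.

The motivation comes from the inequalities which have been deduced from the fluctuation theorem
\cite{MK10,HV19,TGGL19,SD21}. Let $\Sigma=\langle W\rangle$ and define $b\ge0$ by $b\tanh(b/2)=\Sigma$.
Salazar \cite{SD21,SD26} proved that
\begin{equation}
\epsilon\equiv\Prob(W<0)+\tfrac12\Prob(W=0)\ge\frac1{1+e^{b}}\sim e^{-\Sigma}.
\label{old1}
\end{equation}
Timpanaro et al.\ \cite{TGGL19} proved that an observable $F$ which is odd under time reversal satisfies
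\begin{equation}
R(F)\equiv\frac{\langle F\rangle^2}{\langle F^2\rangle-\langle F\rangle^2}\le\sinh^2(b/2)\sim\tfrac14e^{\Sigma}.
\label{old2}
\end{equation}
The asymptotic forms refer to large $\Sigma$.
Given only $\Sigma$ and the fluctuation theorem, neither bound can be improved.
The refinement in \cite{HTL25} uses $\Prob(W=0)$ as an extra input.
We show that for even $n$, and in continuous time, the Markov property improves both bounds at every $\Sigma>0$.
The optimal orders are $e^{-\Sigma/2}$ and $e^{\Sigma/2}$.

\paragraph*{Definitions}

The state space $\Gamma$ is finite. The initial probabilities $p(x)$ are strictly positive,
and the transition probabilities satisfy $w(x,y)>0$ if and only if $w(y,x)>0$.
A path $\gamma=(x_0,\dots,x_n)$ has probability $P(\gamma)=p(x_0)w(\gamma)$,
where $w(\gamma)=w(x_0,x_1)\cdots w(x_{n-1},x_n)$.
Only paths of non-zero probability are considered. The reversed path is denoted $\overline\gamma$.
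As in \cite{NV06}, the {\sl entropy production variable} is
\begin{equation}
W(\gamma)=\ln\frac{P(\gamma)}{P(\overline\gamma)}.
\end{equation}
If $p$ is stationary it is the total entropy production.
In general it is the dissipation function of the transient fluctuation theorem \cite{ES94}.
An observable is {\sl odd} if $F(\overline\gamma)=-F(\gamma)$.

The {\sl transition record} $k_{x,y}$ counts the steps from $x$ to $y$ in a path.
A {\sl current} is an observable $Y=\sum_{x,y}k_{x,y}\,j(x,y)$ with $j(x,y)=-j(y,x)$.
The variable $W$ is itself a current, with $j(x,y)=\ln[p(x)w(x,y)/p(y)w(y,x)]$.
Fix $d\ge0$ currents and let $U=(W,Y_1,\dots,Y_d)$.
For instance, the $Y_i$ may be all the differences $k_{x,y}-k_{y,x}$.
For $u=(u_0,\dots,u_d)$ put
\begin{equation}
D(u)=\Prob(U=u),\qquad g(u)=e^{-u_0/2}D(u).
\label{gdef}
\end{equation}
The definition of $W$ gives
\begin{equation}
g(u)=\sum_\gamma\sqrt{P(\gamma)P(\overline\gamma)}\;\delta_{U(\gamma),u}.
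\label{gsum}
\end{equation}
Hence $g(u)=g(-u)$. This is the fluctuation theorem.

We call a function $g$ {\sl completely positive} if there are finitely many non-negative functions $f_r$,
each of finite support, such that
\begin{equation}
g(u)=\sum_r\sum_vf_r(v)f_r(v-u).
\label{cp}
\end{equation}
The name is taken from matrix theory \cite{BS03}.
If (\ref{cp}) holds then every matrix $g(u-u')$ is the Gram matrix of a family of non-negative vectors.
The fluctuation theorem says only that these matrices are symmetric.

\paragraph*{Positivity}

Let $n=2m$. Describe a path by its middle state $z=x_m$ and by its two halves, both read from the middle outwards,
\[
\alpha=(x_m,x_{m-1},\dots,x_0),\qquad\beta=(x_m,x_{m+1},\dots,x_n).
\]
Let $\pi(z)$ be the probability that $x_m=z$.

\begin{lemma}
\label{split}
For each $z$ there are strictly positive probability distributions $\mu_z,\nu_z$
on the set of half paths starting in $z$, and a vector-valued function $h_z$ with zeroth component
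$\ell_z=\ln(\mu_z/\nu_z)$, such that
\begin{equation}
P(\gamma)=\pi(z)\mu_z(\alpha)\nu_z(\beta),\qquad
P(\overline\gamma)=\pi(z)\mu_z(\beta)\nu_z(\alpha),\qquad
U(\gamma)=h_z(\alpha)-h_z(\beta).
\label{halves}
\end{equation}
\end{lemma}

\begin{proof}
Take $\mu_z(\alpha)=p(x_0)w(\overline\alpha)/\pi(z)$ and $\nu_z(\beta)=w(\beta)$.
The first equality is the Markov property. The second holds because reversal fixes $z$ and interchanges $\alpha$ and $\beta$.
Together they give $W=\ell_z(\alpha)-\ell_z(\beta)$.
The record of $\gamma$ is the record of $\beta$ plus the transposed record of $\alpha$.
Therefore $Y_i(\gamma)=Y_i(\beta)-Y_i(\alpha)$, and one can take $h_z=(\ell_z,-Y_1,\dots,-Y_d)$.
\end{proof}

\begin{theorem}
\label{pos}
If $n$ is even then $g$ is completely positive, for any Markov chain and any choice of currents.
\end{theorem}

\begin{proof}
By (\ref{halves}),
$\sqrt{P(\gamma)P(\overline\gamma)}=\pi(z)\sqrt{\mu_z(\alpha)\nu_z(\alpha)}\sqrt{\mu_z(\beta)\nu_z(\beta)}$.
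Insert this into (\ref{gsum}). The result is (\ref{cp}), with $r=z$ and
\[
f_z(v)=\sqrt{\pi(z)}\sum_\alpha\sqrt{\mu_z(\alpha)\nu_z(\alpha)}\;\delta_{h_z(\alpha),v}.
\]
\end{proof}

Fourier transformation and the Cauchy-Schwarz inequality give, for all real $\theta$ and $K$,
\begin{equation}
\big\langle e^{-W/2+i\theta\cdot U}\big\rangle\ge0,\qquad
\Prob(W=0)\ge e^{-K/2}\,\Prob(W=K).
\label{fourier}
\end{equation}
In particular, the two-point distributions which saturate (\ref{old1}) and (\ref{old2}) cannot occur.

Complete positivity is stronger than (\ref{fourier}).
Take $d=0$ and let $g$ be supported by $\{0,\pm2,\pm3\}$, with $g(\pm2)=g(\pm3)=c>0$.
No three real numbers have all their mutual distances in $\{2,3\}$.
So each $f_r$ is supported by at most two points, and (\ref{cp}) requires $g(0)\ge4c$.
But (\ref{fourier}) holds for some smaller values of $g(0)$, because $\cos2\theta$ and $\cos3\theta$ are never both $-1$.

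\paragraph*{The converse}

Let $D$ now be any probability distribution on $\mathbb R^{1+d}$ with finite support, and let $g(u)=e^{-u_0/2}D(u)$.
Call $D$ {\sl attainable in $n$ steps} if it is the distribution of $U$ for some finite Markov chain and some currents.

\begin{theorem}
\label{conv}
If $n$ is odd then $D$ is attainable in $n$ steps if and only if $g$ is even.
If $n$ is even then $D$ is attainable in $n$ steps if and only if $g$ is completely positive.
For $n=2$ the chain can be chosen to be stationary.
\end{theorem}

\begin{proof}
Necessity has been shown above.

Let $n$ be odd and $g$ even. Take the support of $D$ as state space, with
$p=D$, $w(u,-u)=1$ and $j_i(u,-u)=u_i$.
A path starting in $u$ ends in $-u$. It has $W=\ln[D(u)/D(-u)]=u_0$ and $Y_i=u_i$, as required.

Next assume (\ref{cp}), with no $f_r$ identically zero. Put
\[
Z_r^\pm=\sum_vf_r(v)e^{\pm v_0/2},\qquad\pi_r=Z_r^+Z_r^-,\qquad
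\mu_r(v)=\frac{f_r(v)e^{v_0/2}}{Z_r^+},\qquad
\nu_r(v)=\frac{f_r(v)e^{-v_0/2}}{Z_r^-}.
\]
Then
\begin{equation}
D(u)=\sum_r\pi_r\sum_v\mu_r(v)\nu_r(v-u).
\label{mix}
\end{equation}
Summation over $u$ shows that $\sum_r\pi_r=1$.
Take as states the pairs $(r,v)$ with $f_r(v)>0$, and let $p(r,v)=\pi_r\mu_r(v)$.
The label $r$ never changes. A step from $(r,v)$ to $(r,v')$ has probability $\nu_r(v')$
and contributes $v_i-v'_i$ to $Y_i$.
Any path from $(r,v)$ to $(r,v')$ then has $Y_i=v_i-v_i'$ and
\[
W=\ln\frac{\mu_r(v)\nu_r(v')}{\mu_r(v')\nu_r(v)}=v_0-v'_0.
\]
Given $r$, the initial and final states are independent, with distributions $\mu_r$ and $\nu_r$.
Hence $U$ has distribution (\ref{mix}), for every $n\ge1$.

To obtain a stationary chain, label the points of the support of $f_r$ as $v^{e}$, with $e\in\mathbb Z/M_r\mathbb Z$.
Take states $(r,c,\pm)$, with $c\in\mathbb Z/M_r\mathbb Z$, and give them initial probability $\pi_r/2M_r$.
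The step from $(r,c,+)$ to $(r,c+e,-)$ has probability $\mu_r(v^e)$ and contributes $v^e_i$ to $Y_i$.
The reverse step has probability $\nu_r(v^e)$.
The transition matrix is doubly stochastic for each $r$, so the chain is stationary.
The first kind of step contributes $v_0^e+\ln(Z_r^-/Z_r^+)$ to $W$.
A path of two steps contains one step of each kind, and their labels are independent.
The constants cancel, and $U$ again has distribution (\ref{mix}).
\end{proof}

These chains need not be irreducible.
However, one may replace $w(x,y)$ by $(1-\delta)w(x,y)+\delta p(y)$, which preserves stationarity.
The newly allowed paths have probability $O(\delta)$ and $|W|=O(\ln(1/\delta))$.
So strictly positive transition matrices approximate every attainable $D$, weakly and in all moments.

\paragraph*{Lazy chains and continuous time}

Theorem \ref{pos} and the inequalities below use only (\ref{halves}).
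This decomposition is available in two more situations.

First let $n$ be odd and $w(x,x)\ge1/2$ for all $x$. Then $w'=2w-I$ is a stochastic matrix.
The middle step, starting from $x$, can be made in two stages.
Choose $x'$ with probability $w'(x,x')$, and then move to a uniformly chosen element of the set $z=\{x,x'\}$.
Insert $z$ in the middle of the path. This does not change $W$,
because $w'(x,y)/w'(y,x)=w(x,y)/w(y,x)$ for $x\ne y$.
On $z$, which has at most two elements, any antisymmetric $j(x,y)$ is a difference of values of one function.
The proof of Lemma \ref{split} therefore applies to the extended path.

The threshold $1/2$ is optimal. Take two states, both with holding probability $\kappa<1/2$, and with $p_1\ne p_2$.
For odd $n$ one finds $g(0)=[1+(2\kappa-1)^n]/2<1/2$ and $g(\pm\ln(p_1/p_2))=(1-g(0))\sqrt{p_1p_2}$.
This violates the first inequality of (\ref{fourier}) when $p_1$ is close to $1/2$.

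Next consider a Markov jump process during a time interval $[0,\tau]$.
Assume that its path measure is equivalent to the reversed one, let $W$ be the logarithm of their ratio, and assume $\Sigma<\infty$.
Cutting at time $\tau/2$ gives (\ref{halves}). Sums over half paths become integrals, and the $f_z$ become positive measures.
The rates may depend on time. In a periodic steady state with time-symmetric driving, observed during
a whole number of periods from a symmetry point, $W$ is again the total entropy production.

With $d=0$, every distribution (\ref{mix}) is a limit of distributions of this last kind.
Let the rate of jumping to $(r,v')$ be $\kappa\mu_r(v')$ during the first and last quarter of the period,
and $\kappa\nu_r(v')$ in between. For $\kappa\to\infty$ one has
$W\to v_0(\tau/4)-v_0(3\tau/4)$, and the two states become independent given $r$, with distributions $\mu_r$ and $\nu_r$.
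Thus (\ref{mix}) describes a mixture of cycles made of two quenches, each followed by complete relaxation.

\paragraph*{Reduction to a single random variable}

From now on assume (\ref{halves}) and $\Sigma>0$. Introduce
\[
Q=1-\langle\tanh^2(W/2)\rangle.
\]
An odd observable satisfies $\langle F\rangle=\langle F\tanh(W/2)\rangle$.
As is well known \cite{HV19,FED20}, the Cauchy-Schwarz inequality then gives
\begin{equation}
R(F)\le\frac1Q-1,
\label{RQ}
\end{equation}
with equality for $F=\tanh(W/2)$. We therefore need lower bounds for $\epsilon$ and $Q$.

Let $\rho_z=(\mu_z+\nu_z)/2$, $t=\tanh(\ell_z/2)$ and $T=|t|$.
Write $E_z$ for the average with respect to $\rho_z$, and $E=\sum_z\pi(z)E_z$.
Let $T'$ be an independent copy of $T$ under $E$. Finally, put
\[
s(T)=2T\,\mbox{artanh}\,T,\qquad m_i=E\,(1-T^2)T^{2i},\quad i=0,1,2,\dots
\]

\begin{lemma}
\label{red}
One has
\begin{equation}
\Sigma=2E\,s(T),\qquad1-2\epsilon\le E\max(T,T'),\qquad Q\ge\sum_{i\ge0}m_i^2.
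\label{three}
\end{equation}
For every random variable $T$ with finitely many values in $[0,1)$, and for every even $n$,
there is a chain for which all three relations are equalities.
\end{lemma}

\begin{proof}
Note that $\mu_z=\rho_z(1+t)$ and $\nu_z=\rho_z(1-t)$.
Hence $\Sigma=2E\,t\ell_z=2E\,s(T)$.
Write $t=t(\alpha)$ and $t'=t(\beta)$. Then (\ref{halves}) gives
\begin{eqnarray*}
1-2\epsilon&=&\frac12\sum_\gamma|P(\gamma)-P(\overline\gamma)|=\sum_z\pi(z)E_z|t-t'|,\\
Q&=&\sum_\gamma\frac{2P(\gamma)P(\overline\gamma)}{P(\gamma)+P(\overline\gamma)}
=\sum_z\pi(z)E_z\frac{(1-t^2)(1-t'^2)}{1-tt'},
\end{eqnarray*}
where $t$ and $t'$ are independent under $E_z$.

For $0<y<1$ let $A=\rho_z(t>y)$ and $B=\rho_z(t<-y)$. Then
\[
E_z|t-t'|=\int_0^12\,[A(1-A)+B(1-B)]\,dy\le\int_0^1[1-(1-A-B)^2]\,dy.
\]
The last integrand is concave in $A+B$. Averaging over $z$ gives the second relation.

Expansion of $1/(1-tt')$ gives $Q=\sum_z\pi(z)\sum_{i\ge0}[E_z(1-t^2)t^i]^2$.
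Drop the terms with odd $i$ and apply Jensen's inequality to the average over $z$. This gives the third relation.

All steps are equalities if there is only one $z$ and $t$ is symmetrically distributed.
Given $T$, attach an independent fair sign to it to obtain $t$, with distribution $\rho$.
Then $\mu=\rho(1+t)$ and $\nu=\rho(1-t)$ are probability distributions.
They define a distribution of $W$ of the form (\ref{mix}), which is attainable by Theorem \ref{conv}.
\end{proof}

\paragraph*{Negative entropy production}

At fixed $z$, the quantity $1-2\epsilon$ is the total variation distance between $\mu_z\times\nu_z$ and $\nu_z\times\mu_z$.
In statistics this distance is related to the area under the optimal ROC curve, a result of Torgersen reported in \cite{RW11}.
The range of that area at given relative entropy was found in \cite{KK16}.
Here the constraint is the symmetrized relative entropy.

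\begin{theorem}
\label{neg}
Let $n$ be even, and define $L>0$ by
\[
\Sigma=2\,\frac{L\cosh L-\sinh L}{L+\sinh L}.
\]
Then
\begin{equation}
\epsilon\ge\epsilon_*(\Sigma)\equiv\frac12-\frac{\cosh L-1+\Sigma/2}{2(L+\sinh L)}.
\label{new1}
\end{equation}
For every $\Sigma>0$ and every even $n$, the point $(\Sigma,\epsilon_*(\Sigma))$ is approached by finite Markov chains.
\end{theorem}

\begin{proof}
Let $T(y)$, $0<y<1$, be the quantile function of $T$. Then $E\max(T,T')=\int_0^12yT(y)\,dy$.
For $T=\tanh(x/2)$ one has $s=x\tanh(x/2)$ and $s'(T)=x+\sinh x$. In particular, $s$ is convex.
Define
\[
T_*(y)=\tanh(x/2),\qquad\mbox{where}\quad x+\sinh x=y\,(L+\sinh L).
\]
Because $dy=(1+\cosh x)\,dx/(L+\sinh L)$, one finds
\[
\int_0^1s(T_*)\,dy=\frac{\int_0^Lx\sinh x\,dx}{L+\sinh L}=\frac\Sigma2.
\]
This is a weighted average of $x\tanh(x/2)$ over $[0,L]$.
It increases from $0$ to $\infty$ with $L$, so $L$ is well defined.
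By convexity,
\[
0=\int_0^1[s(T)-s(T_*)]\,dy\ge(L+\sinh L)\int_0^1y\,(T-T_*)\,dy.
\]
Lemma \ref{red} now gives
\[
1-2\epsilon\le\int_0^12yT_*\,dy=\frac{2\int_0^L(x+\sinh x)\sinh x\,dx}{(L+\sinh L)^2}
=\frac{\cosh L-1+\Sigma/2}{L+\sinh L}.
\]
For optimality, approximate $T_*$ uniformly by step functions and use the last part of Lemma \ref{red}.
\end{proof}

The bound (\ref{new1}) is strictly stronger than (\ref{old1}) for all $\Sigma>0$. Indeed,
\[
s(1-2\epsilon_*)\le\int_0^12y\,s(T_*)\,dy<\Sigma=s(\tanh(b/2)).
\]
Its limiting forms are
\[
1-2\epsilon_*\sim\sqrt{\Sigma/3}\quad(\Sigma\to0),\qquad\epsilon_*\sim\frac2e\,e^{-\Sigma/2}\quad(\Sigma\to\infty).
\]
The corresponding expressions for (\ref{old1}) are $\sqrt{\Sigma/2}$ and $e^{-\Sigma}$.
So the improvement survives close to equilibrium.
The sign of any other odd observable errs at least as often as that of $W$ \cite{SD26}, and therefore also obeys (\ref{new1}).

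\paragraph*{Uncertainty relation}

Define $a>0$ by $2a\tanh(a/2)=\Sigma$, and let $\gamma_E$ be Euler's constant.

\begin{theorem}
\label{tur}
Let $n$ be even.

(i) Every odd observable satisfies
\begin{equation}
R(F)\le e^{\Sigma/2}-1
\qquad\mbox{and}\qquad
R(F)\le\tfrac18e^{2-\gamma_E}e^{\Sigma/2}+\tfrac1{16}(\Sigma+4)^2-1.
\label{new2}
\end{equation}

(ii) Every current satisfies $R(Y)\le\cosh a-1$. For each $\Sigma$ there is a chain with equality.

(iii) The bound $\cosh a-1$ holds for all chains and all odd observables if and only if
$\sinh2a\ge a(1+\cosh^2a)$. This means $\Sigma\le\Sigma_c$, with $\Sigma_c\approx2.14$.
\end{theorem}

\begin{proof}
(i) The $m_i$ form a probability distribution with $\sum_{i\ge l}m_i=E\,T^{2l}$.
Since $s(T)=\sum_{l\ge1}2T^{2l}/(2l-1)$, one has
\[
\frac\Sigma2=\sum_{i\ge0}m_iH_i,\qquad H_0=0,\quad H_i=\sum_{l=1}^i\frac2{2l-1}.
\]
Let $S(c)=\sum_i(c-H_i)_+^2$, where the subscript denotes the positive part.
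With $c=2+\Sigma/2$, the Cauchy-Schwarz inequality and Lemma \ref{red} give
\[
2=\sum_im_i(c-H_i)\le\sum_im_i(c-H_i)_+\le\sqrt{Q\,S(c)}.
\]
By (\ref{RQ}) this implies $R(F)\le S(c)/4-1$. It remains to estimate $S$.

The function $S$ is continuously differentiable and piecewise quadratic, with $S(2)=S'(2)=4$.
If $H_i<c<H_{i+1}$, with $i\ge1$, then $S''(c)=2(i+1)$.
From $2/(2l-1)\ge\ln(1+1/l)$ follows $H_i\ge2+\ln[(i+1)/2]$.
Hence $S''(c)\le4e^{c-2}$. Integrating twice gives $S(c)\le4e^{c-2}$ for $c\ge2$, which is the first bound.

The sequence $H_i-\ln i$ is decreasing, because $2/(2i+1)<\ln(1+1/i)$. Its limit is $\gamma_E+\ln4$. Therefore
\[
S(c)\le c^2+\int_0^\infty(c-\gamma_E-\ln4y)_+^2\,dy=c^2+\tfrac12e^{c-\gamma_E}.
\]
This is the second bound.

(ii) This is the argument for a pair of forward and backward processes \cite{PH19,FED20}, applied to the two halves of one path.
Write $Y=h(\alpha)-h(\beta)$. Subtracting a constant for each $z$, one may assume $E_zh=0$.
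The averages of $h$ under $\mu_z$ and $\nu_z$ are then $\pm E_zth$. With $\lambda=E\,th$ this gives
\[
\langle Y\rangle=2\lambda,\qquad
\langle Y^2\rangle=2Eh^2+2\sum_z\pi(z)(E_zth)^2\ge2Eh^2+2\lambda^2.
\]
Since $\lambda^2\le ET^2\,Eh^2$, one obtains $R(Y)\le2ET^2/(1-ET^2)$.
Now $s$ is a convex increasing function of $T^2$, so $ET^2\le\tanh^2(a/2)$.
Hence $R(Y)\le2\sinh^2(a/2)=\cosh a-1$.
Equality holds for $Y=W$ in the chain of Lemma \ref{red} with constant $T=\tanh(a/2)$.

(iii) For $T=\tanh(x/2)$ let $C=\cosh x$. Put $C_0=\cosh a$ and $\xi=1/(C+C_0)$.
The variable $\xi$ lies in $(0,\xi_1]$, with $\xi_1=1/(1+C_0)$, and $x=a$ corresponds to $\xi_0=1/(2C_0)$.
Let $m_i^0$ be the value of $m_i$ for constant $T=\tanh(a/2)$. The identity
\[
\sum_{i\ge0}(1-T^2)T^{2i}\,(1-T'^2)T'^{2i}=\frac2{C+C'}
\]
gives $\sum_im_im_i^0=2E\xi$ and $\sum_i(m_i^0)^2=1/C_0$. Hence
\begin{equation}
\sum_im_i^2=\frac1{C_0}+4(E\xi-\xi_0)+\sum_i(m_i-m_i^0)^2.
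\label{square}
\end{equation}
From here on consider $s$ as a function of $\xi$.
The formula $x/\sinh x=\int_0^\infty dy/(C+\cosh y)$ gives
\[
s=\int_0^\infty\frac{C-1}{C+\cosh y}\,dy,\qquad
s'(\xi)=-\int_0^\infty\frac{1+\cosh y}{[1+(\cosh y-C_0)\xi]^2}\,dy.
\]
The last integrand is convex in $\xi$. So $s'$ is negative and concave. Write
\begin{equation}
s(\xi)=s(\xi_0)+s'(\xi_0)(\xi-\xi_0)+r(\xi)(\xi-\xi_0)^2.
\label{taylor}
\end{equation}
Then $r(\xi)=\int_0^1(1-y)\,s''(\xi_0+y(\xi-\xi_0))\,dy$ is non-increasing. Its smallest value is $r(\xi_1)$.
Using
\[
s(\xi_1)=0,\qquad s(\xi_0)=\frac{a\sinh a}{1+C_0},\qquad
s'(\xi_0)=-\frac{4C_0^2(a+\sinh a)}{(1+C_0)\sinh a},
\]
one finds
\[
r(\xi_1)(\xi_1-\xi_0)^2=\frac{\sinh a}{(1+C_0)^3}\,\big[\sinh2a-a(1+C_0^2)\big].
\]
Suppose this is non-negative. Average (\ref{taylor}) and use $Es=\Sigma/2=s(\xi_0)$.
This gives $E\xi\ge\xi_0$. Then $Q\ge1/C_0$ by (\ref{square}), and (\ref{RQ}) gives the bound.

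Suppose it is negative. Let $T=0$ with small probability $\delta$,
and otherwise give $T$ the constant value for which $Es=\Sigma/2$. That value differs from $\tanh(a/2)$ by $O(\delta)$.
The average of (\ref{taylor}) now shows that $E\xi-\xi_0$ is negative and of exact order $\delta$.
The last term of (\ref{square}) is $O(\delta^2)$.
So the chain of Lemma \ref{red} has $Q<1/C_0$, and $F=\tanh(W/2)$ violates the bound.

Finally,
\[
\sinh2a-a(1+\cosh^2a)=\frac14\sum_{i\ge1}\frac{3-2i}{(2i+1)!}\,(2a)^{2i+1}.
\]
Only the first coefficient is positive, so the sign changes exactly once. This happens at $a\approx1.61$.
\end{proof}

The first bound of (\ref{new2}) is strictly stronger than (\ref{old2}) for all $\Sigma>0$,
because $y\tanh y<2\ln\cosh y$ for $y=b/2>0$.
Parts (ii) and (iii) give the optimal relation for currents at all $\Sigma$, and for arbitrary odd observables up to $\Sigma_c$.
For large $\Sigma$ one has $\cosh a\sim\frac12e^{\Sigma/2}$, while $\frac18e^{2-\gamma_E}<0.52$.
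The optimal relation for arbitrary odd observables is therefore determined asymptotically to within 4 percent.

\paragraph*{Stationary chains}

In a stationary chain $\Sigma=n\Delta S$, where $\Delta S$ is the entropy production per step \cite{NV06}.
By Theorem \ref{conv}, the optimality statements of Theorems \ref{neg} and \ref{tur} remain true for stationary chains with $n=2$.
The exponent $\Sigma/2$ is optimal for them at every fixed even $n$.
Indeed, a uniformly biased walk on a ring of three states has
$2\epsilon\sim Q\sim\binom n{n/2}e^{-\Sigma/2}$ when the bias becomes large.

For odd $n$, Theorem \ref{neg} and Theorem \ref{tur}(i) hold for stationary chains with $\Sigma$ replaced by $(n+1)\Delta S$.
To see this, sum $P(\gamma)$ and $P(\overline\gamma)$ for $n+1$ steps over the last state of $\gamma$.
By stationarity one obtains the same pair for $n$ steps.
Both $\epsilon$ and $Q$ are sums of concave homogeneous functions of this pair, so they cannot decrease under the summation.

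For even $n\ge4$ stationarity imposes additional constraints.
If detailed balance fails, the probability current is positive along some cycle, and each step along that cycle increases $W$.
Go $2i$ steps along the cycle, with $0\le i\le n/2$, and spend the remaining steps going back and forth.
These paths and their reverses give $n+1$ different values of $W$.
So the three-point distributions allowed by Theorem \ref{conv} do not occur.
We have not characterized the smaller set which remains.
For currents of stationary chains at large $n$, the long-time relation of \cite{PV17}, which is linear in $n$,
is stronger than Theorem \ref{tur}.

\paragraph*{Discussion}

We have determined all distributions of entropy production and currents which can arise in the setting of \cite{NV06}.
For an odd number of steps the fluctuation theorem is the complete answer.
For an even number of steps it is only the symmetry of a completely positive function.
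Any further relation for these distributions, valid for all finite Markov chains at that number of steps,
is a consequence of (\ref{cp}).
Two questions are left open: the attainable set for stationary chains at fixed $n\ge3$,
and the exact uncertainty relation for arbitrary odd observables above $\Sigma_c$.

The fluctuation theorem needs only an involution on the set of paths.
Theorem \ref{pos} needs a middle state which separates past from future and which is unchanged by time reversal.
It can therefore fail for dynamics with memory or with momenta, even though the fluctuation theorem holds.
This gives a test which requires nothing but the distribution of $W$.
A violation of (\ref{fourier}), (\ref{new1}) or (\ref{new2}) in a continuous-time experiment
excludes every Markov jump model of the kind considered here, whatever its number of states.

\end{document}
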